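\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rsym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal C}
\renewcommand{\L}{\mathcal L}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\mathrm{div}\,}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}

\title[The approximation threshold of optimal design]{The exact approximation threshold of optimal design in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the minimal compliance problem for an isotropic material with non-negative Poisson ratio and a single load, in two and three dimensions. Its vanishing weight limit, a Michell type problem, is convex. We prove that at positive weight the minimal compliance is NP-hard to approximate within any factor below an explicit constant $\gamma$, while every factor above $\gamma$ is achieved in polynomial time. For Poisson ratio zero, $\gamma=2$ in the plane and $\gamma=3/2$ in space. We also show that the weight constraint cannot in general be replaced by a Lagrange multiplier, and that the relaxed problem can have exponentially many local minimizers.
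\end{abstract}

\maketitle

\section{Introduction}

The basic problem of structural optimization is to place a given amount of elastic material in a design domain so that it is as stiff as possible under a given load. As the weight tends to zero, this problem turns into a convex one, a variant of Michell's truss problem \cite{Mi}. This was predicted by Allaire and Kohn \cite{AK}, and cast in the framework of $\Gamma$-convergence by Olbermann \cite{Ol1,Ol2}, who penalizes the weight by a Lagrange multiplier. An exact weight constraint has been treated by Babadjian, Iurlano and Rindler \cite{BIR}, and general Hooke's laws by Andreakis, Iurlano and Rindler \cite{AIR}, confirming a conjecture of Bouchitt\'e \cite{Bo}.

\medskip

At positive weight, homogenization leads to a relaxed problem that is not convex, and which is solved in practice by local methods \cite{Al,BS}. This leaves three questions. How well can the global optimum be computed? Does the relaxed problem have local minimizers that are not global? And is the problem with a multiplier equivalent to the constrained one? The last question goes back to Kohn and Strang \cite{KS}, and is raised again in \cite[Remark 1 (vi)]{Ol2} and \cite[Section 1]{BIR}. In the present article we answer all three.

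\subsection{Notation}

Throughout, $n\in\{2,3\}$, and $\alpha\geq0$ is a fixed rational number. For $\xi\in\Rsym$ we set
\[
Q(\xi)=|\xi|^2+\alpha(\Tr\xi)^2,\qquad Q^*(\xi)=|\xi|^2-\frac{\alpha}{1+n\alpha}(\Tr\xi)^2\,.
\]
Up to a factor, these are the energy and the complementary energy of an isotropic material with non-negative Poisson ratio. The material in \cite{Ol2} is $\alpha=0$. We also set
\[
\gamma=\frac{n(1+\alpha)}{n-1},\qquad q=Q(\id)=n(1+n\alpha),\qquad
\kappa(\theta)=\frac{\theta}{\gamma-(\gamma-1)\theta}\quad(0\leq\theta\leq1)\,.
\]
The function $\kappa$ is increasing and convex, with $\kappa(0)=0$ and $\kappa(1)=1$. We write $e(u)=\frac12(\nabla u+\nabla u^T)$, $|E|$ for the volume of $E$, and $K(x,w)=x+(-w,w)^n$.

\medskip

A \emph{design problem} consists of a connected set $\Omega\subset\R^n$ that is a finite union of bounded open convex polytopes, and of finitely many disjoint closed axis-parallel cubes in $\Omega$, with union $F$. Some of the cubes are supports; their union is $S\neq\emptyset$. Each of the others carries a constant force density, and these define the load $g\neq0$, which vanishes outside $F\setminus S$. Let $H^1_S=\{u\in H^1(\Omega;\R^n):u=0\text{ on }S\}$.

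A \emph{density} is a measurable function $\theta:\Omega\to[0,1]$ with $\theta=1$ on $F$. Its compliance is
\[
c(\theta)=\sup_{u\in H^1_S}\Big(2\int_\Omega g\cdot u\d x-\int_\Omega\theta\,Q(e(u))\d x\Big)\,.
\]
A \emph{shape} is a measurable set $\omega$ with $F\subset\omega\subset\Omega$, and $c(\omega):=c(\chi_\omega)$. For $V>|F|$ and $\lambda\geq0$, the constrained and the penalized optimal design problem are
\[
\C(V)=\inf\{c(\omega):|\omega|\leq V\},\qquad \L(\lambda)=\inf_\omega\big(c(\omega)+\lambda|\omega|\big)\,.
\]
If the infima are taken over all densities, with $\int\theta$ in place of $|\omega|$, we denote them by $\C_0(V)$ and $\L_0(\lambda)$. These are convex problems, known in the plane as variable thickness sheet problems \cite{RT}.

\medskip

A design problem, together with $V$ or $\lambda$, has \emph{size} $s\in\mathbb N$ if the following holds. The data are rational and encoded by at most $s$ bits, $\Omega\subset K(0,s)$, and $V\geq|F|+1/s$. The cubes have side length at least $1/s$, and distance at least $1/s$ from each other and from $\partial\Omega$. Finally, $\Omega$ satisfies a uniform cone condition: for every $x\in\partial\Omega$ there is a unit vector $\nu$ with
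\begin{equation}\label{eq:cone}
B(x'+t\nu,t/s)\subset\Omega\qquad\text{for all }x'\in\overline\Omega\cap B(x,1/s),\ 0<t\leq1/s\,.
\end{equation}
The number $s$ is part of the input, in unary. To approximate a quantity $Z$ within the factor $\rho$ means to compute a number $Z'$ with $Z'\leq Z\leq\rho Z'$.

\subsection{Statement of results}

Our main theorem identifies the best approximation factor that can be reached in polynomial time, unless $\mathrm P=\mathrm{NP}$. It is $\gamma$ for the constrained problem and $\sqrt\gamma$ for the penalized one.

\begin{theorem}\label{thm:main}
Let $0<\eta<1/5$.
\begin{itemize}
\item[(i)] (Hardness) It is NP-hard to approximate $\C(V)$ within the factor $\gamma-\eta$, even if $V\leq\eta|\Omega|$. It is NP-hard to approximate $\L(\lambda)$ within the factor $\sqrt\gamma-\eta$.
\item[(ii)] (Approximation) We always have
\[
\C_0(V)\leq\C(V)\leq\gamma\,\C_0(V),\qquad \L_0(\lambda)\leq\L(\lambda)\leq\sqrt\gamma\,\L_0(\lambda)\,,
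\]
and $\C_0(V)$, $\L_0(\lambda)$ can be approximated within the factor $1+\eta$ in time polynomial in $s$ and $1/\eta$.
\end{itemize}
\end{theorem}

For the next statement, define the relaxed functional on densities by
\[
\mathcal E_\lambda(\theta)=\inf\Big\{\liminf_{l\to\infty}\big(c(\omega_l)+\lambda|\omega_l|\big):\chi_{\omega_l}\wsto\theta\text{ in }L^\infty(\Omega)\Big\}\,.
\]

\begin{theorem}\label{thm:nonconvex}
\begin{itemize}
\item[(i)] (Duality gap) There is a design problem for which $\C$ is not convex, and for which there is a volume $V$ with
\[
\sup_{\lambda\geq0}\big(\L(\lambda)-\lambda V\big)<\C(V)\,.
\]
In particular, no multiplier produces a minimizing sequence whose volumes converge to $V$.
\item[(ii)] (Local minimizers) For every $k\in\mathbb N$ there are a design problem of size polynomial in $k$ and $\lambda>0$ such that $\mathcal E_\lambda$ has at least $2^k-1$ local minimizers in the weak-* topology that are not global minimizers.
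\end{itemize}
\end{theorem}

Both theorems rest on the fact that an arbitrary system of linear equations can be built into a design domain. It is convenient to rescale compliance and volume,
\[
\hat c(\omega)=\frac q{n!}\,c(\omega),\qquad v(\omega)=n!\,|\omega|\,,
\]
and to agree that $f^2/0$ is $0$ for $f=0$ and $+\infty$ otherwise.

\begin{theorem}\label{thm:univ}
Let $A\in\Z^{M\times N}$, $b\in\Z^M\setminus\{0\}$, and let $1/\eta$ be a positive integer. In time polynomial in $M$, $N$, $\max|A_{ij}|$, $\max|b_i|$ and $1/\eta$, one can construct a design problem of polynomial size, and disjoint simplices $T_1,\dots,T_N\subset\Omega$ with $v(T_j)=1$, that have the following properties.
\begin{itemize}
\item[(i)] (Lower bound) For every shape $\omega$ we have, with $\vartheta_j=v(\omega\cap T_j)$,
\[
\hat c(\omega)\geq\Phi(\vartheta):=\min_{f\in\R^N}\Big(\sum_{j=1}^N\frac{f_j^2}{\kappa(\vartheta_j)}+\frac1\eta|Af-b|^2\Big)\,.
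\]
\item[(ii)] (Upper bound) For every $\vartheta\in[0,1]^N$ and every $f\in\R^N$ with $Af=b$ there is a shape $\omega$ with $|v(\omega\cap T_j)-\vartheta_j|\leq\eta$ for all $j$, and
\[
v(\omega)\leq\sum_{j=1}^N\vartheta_j+\eta,\qquad \hat c(\omega)\leq(1+\eta)\sum_{j=1}^N\frac{f_j^2}{\kappa(\vartheta_j)}\,.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] In terms of the $n$-dimensional Poisson ratio $\nu_0$, we have $\gamma=2/(1-\nu_0)$ for $n=2$ and $\gamma=3(1-\nu_0)/(2-4\nu_0)$ for $n=3$. For $\alpha=0$, $\gamma$ is the largest ratio between the vanishing mass integrand of \cite{BIR} and the elastic energy. It is attained at hydrostatic stress.
\item[(ii)] Under hydrostatic stress, solid material is $\gamma$ times more efficient than the best very porous structure. Good designs therefore concentrate the forces $f_j$ on few cells, and it is hard to decide whether this is possible. Nothing similar happens for a single load in conductivity, where the relaxed problem is convex \cite{KS}.
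\item[(iii)] Finding good shapes is as hard as approximating the optimal value. Indeed, $\Phi(\vartheta)$ can be computed from a polyhedral shape, and it is $\Phi$ that we estimate in the proof of Theorem \ref{thm:main} (i).
\item[(iv)] Trusses with bar sizes from a discrete list are known to lead to NP-hard problems \cite{YTB}. This says nothing about the continuum problem, where arbitrarily fine microstructure is allowed. Lower bounds for the compliance that come from energy bounds for composites have recently been studied in \cite{TSM}. We are not aware of a published hardness result for the problem considered here.
\item[(v)] The function $\kappa$ is the bulk modulus bound of Hashin and Shtrikman \cite{HS}, attained by Hashin's hollow spheres \cite{Ha}. The idea of imposing linear constraints by linkages of negligible volume comes from Milton and Cherkaev \cite{MC} and from Camar-Eddine and Seppecher \cite{CS}. The decoding argument in Section \ref{sec:proofs} is of a standard type in the theory of inapproximability \cite{AL}.
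\item[(vi)] Our design domains have many holes and, unlike in \cite{Ol2}, supports. We make no hardness claim for convex design domains or for unsupported bodies. The algorithm in Theorem \ref{thm:main} (ii) returns a value, not a shape.
\end{itemize}
\end{remark}

\subsubsection*{Notation} We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $n$ and $\alpha$. In Sections \ref{sec:constr} to \ref{sec:upper}, the letter $P$ stands for a quantity bounded by a fixed polynomial in $M$, $N$, $\max|A_{ij}|$ and $\max|b_i|$. Its value may change from line to line.

\section{Preliminaries}

\subsection{Label Cover}

An instance of Label Cover consists of a bipartite graph $(X,Y,E)$ without isolated vertices, in which all vertices of $X$ have the same degree, and of maps $\pi_{vw}:\{1,\dots,R\}\to\{1,\dots,R\}$ for $(v,w)\in E\subset X\times Y$. A labeling $l:X\cup Y\to\{1,\dots,R\}$ satisfies the edge $(v,w)$ if $\pi_{vw}(l(v))=l(w)$. The PCP theorem and the parallel repetition theorem give the following.

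\begin{theorem}[\cite{AS,ALMSS,Ra}, see \cite{AL}]\label{thm:LC}
For every $\varsigma>0$ there is an $R$ such that it is NP-hard to distinguish the instances in which some labeling satisfies all edges from those in which no labeling satisfies more than $\varsigma|E|$ edges.
\end{theorem}

By duplicating labels, we may take $R$ as large as we like.

\subsection{Hydrostatic loading}

Let $T=\{x\in\R^n:0<x_1<\dots<x_n<1\}$, so that $|T|=1/n!$. We call the face $x_n=1$ the \emph{top face}. Its area is $1/(n-1)!$, and all other faces contain the origin. The reflections in the faces of $T$ generate the group of signed permutations and translations by $2\Z^n$, and $T$ is a fundamental domain of this group.

\begin{lemma}\label{lem:HS}
Let $\omega\subset T$ be measurable and $\theta=|\omega|/|T|$. There is $u$ with $\|u\|_{W^{1,2n}(T)}\lesssim1$ whose outer normal component is $1$ on the top face and $0$ on the other faces, and such that
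\[
\int_\omega Q(e(u))\d x\leq q\,\kappa(\theta)\,|T|\,.
\]
\end{lemma}

\begin{proof}
Extend $\chi=\chi_\omega$ to $\R^n$ by reflections, and let $\varphi$ be the $2\Z^n$-periodic solution of $\Delta\varphi=\chi-\theta$ with mean zero. We have $\|\nabla\varphi\|_{W^{1,2n}(T)}\lesssim1$ by the Calder\'on-Zygmund estimate. Since $\varphi$ is invariant under the reflections, its normal derivative vanishes on the faces of $T$. Hence $u=x-t\nabla\varphi$ has the required boundary values for every $t$.

Let $\beta=q/(n^2(1+\alpha))=1-1/\gamma$. By periodicity, $\fint_TQ(\nabla^2\varphi)=(1+\alpha)\theta(1-\theta)$. Outside $\omega$ we have $Q(\nabla^2\varphi)\geq qn^{-2}(\Delta\varphi)^2=qn^{-2}\theta^2$. Therefore
\[
\fint_T\chi\,Q(\nabla^2\varphi)\d x\leq(1+\alpha)\theta(1-\theta)(1-\beta\theta)\,.
\]
Since $\fint_T\chi\Delta\varphi=\theta(1-\theta)$, we obtain
\[
\fint_T\chi\,Q(e(u))\d x\leq q\theta-\theta(1-\theta)\Big(\frac{2tq}n-t^2(1+\alpha)(1-\beta\theta)\Big)\,.
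\]
For $t=n\beta/(1-\beta\theta)$ the right hand side is $q\theta(1-\beta)/(1-\beta\theta)=q\kappa(\theta)$.
\end{proof}

\begin{lemma}\label{lem:Hashin}
Let $0<\theta\leq1$, and let $B'\subset B$ be concentric balls with $|B'|=(1-\theta)|B|$. There is a divergence-free field $\tau\in L^\infty(\R^n;\Rsym)$ with $\tau=0$ in $B'$, $\tau=\id$ outside $B$, and $\fint_BQ^*(\tau)\d x=n^2/(q\kappa(\theta))$.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball. In $B\setminus B'$ set
\[
\tau=\frac1\theta\Big(\id+\frac{1-\theta}{n-1}\nabla\frac{x}{|x|^n}\Big)\,.
\]
This field is divergence-free, and $\tau x=\theta^{-1}(1-(1-\theta)|x|^{-n})x$ equals $0$ on $\partial B'$ and $x$ on $\partial B$. The second term in $\tau$ is trace-free, and integration gives
\[
\fint_BQ^*(\tau)\d x=\frac{n^2}{q\theta}+\frac n{n-1}\frac{1-\theta}\theta=\frac{n^2}{q\kappa(\theta)}\,.\qedhere
\]
\end{proof}

\subsection{Bars with thin ends}

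Let $0<r\leq h\leq1/2$ and $c_0=10^{-3}$. For $x$ on a segment $[z,z']$ let
\[
w(x)=r+c_0\min\{|x-z|_\infty,|x-z'|_\infty,h\}\,.
\]
The \emph{bar} over $[z,z']$ is the union of the cubes $K(x,w(x))$, $x\in[z,z']$. As $w$ is concave and piecewise affine, the bar is an open convex polytope. We write $u_z$ for the mean of $u$ over $K(z,r)$.

\begin{lemma}\label{lem:bar}
Let $t=(z'-z)/|z'-z|$ and $\bar x\in[z,z']$, and let $G$ be the union of the cubes $K(x,w(x))$, $x\in[z,\bar x]$. For $u\in H^1(G;\R^n)$,
\[
\Big|\Big(\fint_{K(\bar x,w(\bar x))}u\d x-u_z\Big)\cdot t\Big|^2\lesssim\big(r^{2-n}|\log r|+|\bar x-z|\,h^{1-n}\big)\int_G|e(u)|^2\d x\,.
\]
\end{lemma}

\begin{proof}
Move from $z$ to $\bar x$ through points $x_i$ with $|x_{i+1}-x_i|_\infty=w_i/2$, where $w_i=w(x_i)$; the last step may be shorter. The cubes $K_i=K(x_i,w_i)$ have bounded overlap, and $K_i\cap K_{i+1}$ contains a cube of size comparable to $w_i$. By the inequalities of Korn and Poincar\'e, there are infinitesimal rigid motions $R_i$ with $R_i(x_i)=\fint_{K_i}u$ and $\|u-R_i\|_{L^2(K_i)}\lesssim w_i\|e(u)\|_{L^2(K_i)}$. Hence
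\[
|R_{i+1}(x_i)-R_i(x_i)|\lesssim w_i^{1-n/2}\|e(u)\|_{L^2(K_i\cup K_{i+1})}\,.
\]
Each function $R_i\cdot t$ is constant on $[z,z']$. We sum over $i$ and apply the Cauchy-Schwarz inequality, noting that $\sum_iw_i^{2-n}\lesssim r^{2-n}|\log r|+|\bar x-z|h^{1-n}$.
\end{proof}

\section{Construction of the design domain}\label{sec:constr}

Let $A,b,\eta$ be as in Theorem \ref{thm:univ}. We fix an integer $m=P/\eta^2$, with $P$ large enough for the estimates below, and set
\[
\delta=1/m,\qquad h=\delta^6,\qquad r=h^{n/(n-1)}\,.
\]
All three numbers are rational, and $r\leq\delta^3h$. The domain consists of $N$ cells and a pin-jointed framework, which will measure the force on the top face of each cell and impose the equations $Af=b$ on these forces.

\subsubsection*{Cells and ports} The \emph{cells} are $T_j=T+2je_1$, $j=1,\dots,N$. The hyperplanes $x_k\in h\Z$ and $x_k-x_l\in h\Z$ cut $T_j$ into simplices congruent to $hT$, and cut each face of $T_j$ into $h^{1-n}$ pieces of equal area. The barycenters of these pieces are the \emph{ports}. For a port $z$, let $\Delta_z$ be its piece, and $D_z\subset T_j$ the small simplex with face $\Delta_z$.

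\subsubsection*{Rollers} Let $z$ be a port that is not on a top face, and let $\nu\in\{-e_1,e_1-e_2,\dots,e_{n-1}-e_n\}$ be the outer normal of its face. We add the segment $[z,z+h\nu]$, and call $z+h\nu$ a support node.

\subsubsection*{Columns} Let $z$ be a port on the top face of $T_j$. Define vectors $t_i$ and points $z^i$ by
\[
t_1=e_n,\qquad t_{i+1}=t_i-hA_{ij}e_1,\qquad z^0=z,\qquad z^i=z^{i-1}+\delta t_i\,.
\]
We add the segments $[z^{i-1},z^i]$, $i=1,\dots,M+1$, and call $z^{M+1}$ a support node. Note that $|t_i-e_n|\leq Ph$. For any vectors $U^0,\dots,U^M\in\R^n$ and $U^{M+1}=0$, summation by parts gives
\begin{equation}\label{eq:column}
\sum_{i=1}^{M+1}(U^i-U^{i-1})\cdot t_i=h\sum_{i=1}^MA_{ij}\,U^i\cdot e_1-U^0\cdot e_n\,.
\end{equation}

\subsubsection*{Rows} For $n=3$ the top ports lie in planes $\Pi=\{x_2=\text{const}\}$ with $x_2\in h(\Z\pm\frac13)$. For $n=2$ we have the single plane $\Pi=\R^2$. In a plane $\Pi$, every cell has the same number $m_\Pi\leq1/h$ of top ports, spaced at distance $h$, and $\sum_\Pi m_\Pi=h^{1-n}$. For $1\leq i\leq M$, the points $z^i$ of all the columns in $\Pi$ lie on one line parallel to $e_1$. We join consecutive ones by segments, and call the result the row $(i,\Pi)$. We choose one of its points $z^i_\Pi$ as a loaded node.

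\subsubsection*{The design problem} The endpoints of all these segments are the \emph{nodes}, and the cubes $K(z,10r)$ around the nodes are the \emph{joints}. We let $\Omega$ be the union of the cells, the joints, and the bars over all segments. The supports are the cubes $\overline{K(z,r)}$ at the support nodes. On $\overline{K(z^i_\Pi,r)}$ we apply a constant force density with resultant $h^nm_\Pi b_ie_1$. Thus
\begin{equation}\label{eq:load}
\int_\Omega g\cdot u\d x=h^n\sum_{i,\Pi}m_\Pi\,b_i\,u_{z^i_\Pi}\cdot e_1\,.
\end{equation}

\medskip

We collect some properties of this construction. Two segments without a common endpoint have distance at least $h/10$. (For rollers, use that the projection onto $\overline{T_j}$ is $1$-Lipschitz, and that they stay below the height $1-h/3$.) Two segments with a common endpoint enclose an angle of at least $80^\circ$. A segment that starts at a port is normal to the face, and otherwise segments have distance at least $h$ from the cells. Consequently, outside the cubes $K(z,9r)$ around the nodes, distinct cells and bars have distance at least $r$ from each other.

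It follows that a ball of radius $r/10$ around a point of $\partial\Omega$ meets at most one joint and at most one cell or bar. If it meets one of each, these two convex sets have a ball of radius $r$ in common. Directing $\nu$ towards the center of such a ball, we obtain \eqref{eq:cone} by convexity, with $s$ polynomial in $P$ and $m$. The set $\Omega$ is connected through the rows. Hence the design problem has polynomial size, and it is constructed in polynomial time.

There are at most $Ph^{1-n}$ nodes and bars, and the total length of the segments is at most $P\delta h^{1-n}$. Let $\omega_0$ be the union of all bars, all joints, and all simplices $D_z$. Then
\begin{equation}\label{eq:vol}
|\omega_0|\leq P\delta\,.
\end{equation}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:univ} (i)]
Let $\omega$ be a shape, $y\in\R^M$ and $p=A^Ty$. We construct a test displacement that dilates the cell $T_j$ by the amount $p_j$ and moves all bars rigidly.

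On $T_j$, let $u$ be $p_j$ times the (translated) function that Lemma \ref{lem:HS} provides for $\omega\cap T_j$. It is continuous up to the boundary. Next we assign a vector $U(z)$ to every node. At ports we set $U(z)=u(z)$, and at support nodes $U(z)=0$. In each column we set
\[
U(z^i)=h^{-1}y_ie_1+d_ie_n\qquad(1\leq i\leq M)\,,
\]
where $d_M,\dots,d_1$ are determined one after the other by $(U(z^{i+1})-U(z^i))\cdot t_{i+1}=0$. Since $|t_i-e_n|\leq Ph$, we have $|d_i|\leq P|y|$.

We claim that $(U(z')-U(z))\cdot(z'-z)=0$ for every segment $[z,z']$. For rollers this is the boundary condition in Lemma \ref{lem:HS}. In the row $(i,\Pi)$ all nodes have the same first component $y_i/h$. In a column over $T_j$ only the first segment needs to be checked, and \eqref{eq:column} gives
\[
(U(z^1)-U(z^0))\cdot t_1=\sum_iA_{ij}y_i-p_j=0\,.
\]
Therefore we can define $u$ on each bar as an infinitesimal rigid motion that agrees with $U$ at both ends. The segments of the columns have length at least $\delta$. All other segments have length at least $h$, and $U$ changes by at most $P|y|$ along them. So we may achieve $|\nabla u|\leq P|y|/(h\delta)$ on all bars.

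These definitions conflict only inside the joints. For each node $z$, let $\zeta_z$ be a cutoff function with $\zeta_z=0$ on $K(z,10r)$, $\zeta_z=1$ outside $K(z,20r)$, and $|\nabla\zeta_z|\lesssim1/r$. The cubes $K(z,20r)$ are pairwise disjoint. Set
\[
\tilde u=U(z)+\zeta_z\,(u-U(z))\quad\text{in }\Omega\cap K(z,20r)\,,
\]
and $\tilde u=u$ elsewhere. Then $\tilde u\in H^1_S$, and $\int g\cdot\tilde u=b\cdot y$ by \eqref{eq:load}.

The bars contribute at most $Pr^n(h\delta)^{-2}|y|^2$ to the energy of $\tilde u$ in $K(z,20r)$. If $z$ is a port of $T_j$, then by the inequalities of H\"older and Morrey the cell contributes at most a constant times
\[
\int_{T_j\cap K(z,20r)}\big(|\nabla u|^2+r^{-2}|u-u(z)|^2\big)\d x\lesssim r^{n-1}p_j^2\,.
\]
Summing over all nodes, the energy in these cubes is at most
\[
Ph^{1-n}\big(r^nh^{-2}\delta^{-2}+r^{n-1}\big)|y|^2=P\big(h^{1/(n-1)}\delta^{-2}+h\big)|y|^2\leq P\delta|y|^2\,.
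\]
Outside these cubes, $e(\tilde u)$ vanishes on the bars and equals $e(u)$ on the cells. Lemma \ref{lem:HS} now yields
\[
c(\omega)\geq2\,b\cdot y-\frac q{n!}\sum_j\kappa(\vartheta_j)(A^Ty)_j^2-P\delta|y|^2\,.
\]
We replace $y$ by $n!\,y/q$ and use that $P\delta\leq\eta$. This gives
\[
\hat c(\omega)\geq2\,b\cdot y-\sum_j\kappa(\vartheta_j)(A^Ty)_j^2-\eta|y|^2\qquad\text{for all }y\in\R^M\,.
\]
Let $y$ maximize the right hand side, and set $f_j=\kappa(\vartheta_j)(A^Ty)_j$. Then $b-Af=\eta y$, and the maximum equals $\sum_jf_j^2/\kappa(\vartheta_j)+|Af-b|^2/\eta\geq\Phi(\vartheta)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We first show that the framework transmits the load to the cells almost perfectly.

\begin{proposition}\label{prop:transmit}
If $Af=b$ and $u\in H^1_S$, then
\[
\Big|\int_\Omega g\cdot u\d x-(n-1)!\sum_jf_j\int_{T_j}\div u\d x\Big|\leq P\delta^{1/2}|f|\,\|e(u)\|_{L^2(\omega_0)}\,.
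\]
\end{proposition}

\begin{proof}
For a segment $\beta=[z,z']$, and for a port $z$ with outer unit normal $\nu$, we set
\[
\epsilon_\beta=\frac{|(u_{z'}-u_z)\cdot(z'-z)|}{|z'-z|},\qquad \epsilon_z=\Big|\Big(u_z-\fint_{\Delta_z}u\Big)\cdot\nu\Big|\,.
\]
The numbers $\epsilon_\beta$ are estimated by Lemma \ref{lem:bar} with $\bar x=z'$. We claim that
\begin{equation}\label{eq:port}
\epsilon_z^2\lesssim r^{2-n}|\log r|\int_{D_z\cup K(z,10r)}|e(u)|^2\d x\,.
\end{equation}
To see this, apply Lemma \ref{lem:bar} to $[z,z-h\nu]$ and $\bar x=z-c_1h\nu$, where $c_1>0$ is a small dimensional constant. The set $G$ is contained in $D_z\cup K(z,10r)$. The last cube $K(\bar x,w(\bar x))$ lies in $D_z$ and has size comparable to $h$. By Korn's inequality and the trace inequality on $D_z$, there is an infinitesimal rigid motion $R$ with
\[
\Big|\fint_{\Delta_z}u-R(z)\Big|+\Big|\fint_{K(\bar x,w(\bar x))}u-R(\bar x)\Big|\lesssim h^{1-n/2}\|e(u)\|_{L^2(D_z)}\,.
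\]
As $(R(z)-R(\bar x))\cdot\nu=0$, this proves \eqref{eq:port}.

Let $\Sigma=h^{n-1}(\sum_\beta\epsilon_\beta+\sum_z\epsilon_z)$. The domains of integration in our estimates lie in $\omega_0$ and have bounded overlap. By the Cauchy-Schwarz inequality and the bounds on the number and total length of the segments,
\[
\Sigma\leq P\big(h^{n-1}r^{2-n}|\log r|+\delta\big)^{1/2}\|e(u)\|_{L^2(\omega_0)}\leq P\delta^{1/2}\|e(u)\|_{L^2(\omega_0)}\,.
\]
Here we have used $h^{n-1}r^{2-n}=h^{1/(n-1)}\leq\delta^3$.

Now we insert $b=Af$ into \eqref{eq:load}. Let $Z_j$ be the set of top ports of $T_j$, and $\Pi(z)$ the plane that contains $z$. Then
\[
\int_\Omega g\cdot u\d x=h^{n-1}\sum_jf_j\sum_{z\in Z_j}h\sum_iA_{ij}\,u_{z^i_{\Pi(z)}}\cdot e_1\,.
\]
The first components of $u_{z^i_{\Pi(z)}}$ and $u_{z^i}$ differ by at most the sum of the $\epsilon_\beta$ in the row $(i,\Pi(z))$, and each row meets at most $N/h$ columns. So we may replace the former by the latter, with a total error of at most $P|f|\Sigma$. Then we apply \eqref{eq:column} with $U^i=u_{z^i}$. Up to further errors of the same size, we arrive at
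\[
h^{n-1}\sum_jf_j\sum_{z\in Z_j}u_z\cdot e_n\,,\qquad\text{and then at}\qquad(n-1)!\sum_jf_j\sum_{z\in Z_j}\int_{\Delta_z}u\cdot\nu\,.
\]
If $z$ is any other port and $\beta$ is its roller, then $|\int_{\Delta_z}u\cdot\nu|\lesssim h^{n-1}(\epsilon_z+\epsilon_\beta)$, because $u$ vanishes on the support. We may therefore add the remaining faces, and the divergence theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ} (ii)]
We may assume that $f_j=0$ whenever $\vartheta_j=0$. The shape $\omega$ is obtained from $\Omega$ as follows. If $\vartheta_j=0$, we remove $T_j\setminus\omega_0$. If $\vartheta_j>0$, we cover $T_j\setminus\overline{\omega_0}$, up to a set of volume $\delta$, by finitely many disjoint balls $B$ contained in it. From each of them we remove the concentric ball of volume $(1-\vartheta_j)|B|$. By \eqref{eq:vol}, the claims about volumes hold.

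Let $\vartheta_j>0$. Lemma \ref{lem:Hashin} gives a divergence-free field $\tau_j$ on $T_j$ that vanishes outside $\omega$ and equals $\id$ outside the balls. Since $Q^*(\id)=n^2/q$ and $\kappa\leq1$,
\[
\int_{T_j}\div u\d x=\int_{\omega\cap T_j}\tau_j:e(u)\d x,\qquad\int_{T_j}Q^*(\tau_j)\d x\leq\frac{n^2}{n!\,q\,\kappa(\vartheta_j)}\,.
\]
Let $J=\sum_jf_j^2/\kappa(\vartheta_j)$, so that $|f|^2\leq J$. Proposition \ref{prop:transmit} and the Cauchy-Schwarz inequality show that for all $u\in H^1_S$,
\[
\int_\Omega g\cdot u\d x\leq\Big(\sqrt{n!/q}+P\delta^{1/2}\Big)J^{1/2}\Big(\int_\omega Q(e(u))\d x\Big)^{1/2}\,.
\]
Hence $\hat c(\omega)\leq(1+P\delta^{1/2})^2J\leq(1+\eta)J$.
\end{proof}

\section{Hardness, duality gap, local minimizers}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Fix a small rational $\e>0$. Set $\Gamma=2\gamma$ and $\varsigma=\e^3/\Gamma$. Take an instance from Theorem \ref{thm:LC} with $R\geq1/\e$, and let $k=|X|$.

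We introduce the $N=kR$ unknowns $f_{v,a}$, where $v\in X$ and $1\leq a\leq R$. For each $w\in Y$ we fix a neighbor $v_w\in X$ and abbreviate
\[
\bar f_w(l)=\sum_{a\in\pi_{v_ww}^{-1}(l)}f_{v_w,a}\,.
\]
Let $Af=b$ be the system
\begin{equation}\label{eq:system}
\sum_af_{v,a}=1\quad(v\in X),\qquad\sum_{a\in\pi_{vw}^{-1}(l)}f_{v,a}=\bar f_w(l)\quad((v,w)\in E,\ 1\leq l\leq R)\,.
\end{equation}
We apply Theorem \ref{thm:univ} with accuracy $\eta'=1/\lceil\Gamma kR^2/\e^2\rceil$. We choose $V=(1+\e)k/n!$, so that $V\leq2\e|\Omega|$. We choose $\lambda=(n!)^2/q$, so that $c(\omega)+\lambda|\omega|$ is a fixed multiple of $\hat c(\omega)+v(\omega)$. All this takes polynomial time.

\medskip

Suppose that a labeling satisfies all edges. Let $f_{v,a}=\vartheta_{v,a}$ be $1$ if $a$ is the label of $v$, and $0$ otherwise. Then \eqref{eq:system} holds, and Theorem \ref{thm:univ} (ii) gives a shape with
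\begin{equation}\label{eq:yes}
v(\omega)\leq(1+\e)k,\qquad\hat c(\omega)\leq(1+\e)k\,.
\end{equation}

Now suppose that no labeling satisfies more than $\varsigma|E|$ edges. We claim that
\begin{equation}\label{eq:no}
\Phi(\vartheta)\sum_j\vartheta_j\geq(1-9\e)\gamma k^2\qquad\text{whenever }\ \Phi(\vartheta)\leq\Gamma k\ \text{ and }\ \sum_j\vartheta_j\leq\Gamma k\,.
\end{equation}
Let $f$ attain the minimum in the definition of $\Phi(\vartheta)$. By the choice of $\eta'$, it satisfies each equation in \eqref{eq:system} up to an error $\e/R$. In particular $\sum_l|\bar f_w(l)|\geq1-\e$. Let $\mu_w$ be the probability distribution on labels that is proportional to $|\bar f_w|$, and let
\[
L_v=\{a:\vartheta_{v,a}>\e\}\,.
\]
We have $\sum_v\#L_v\leq\Gamma k/\e$. So $\#L_v\leq\Gamma/\e^2$ for all but at most $\e k$ vertices $v$.

Label each $w\in Y$ at random according to $\mu_w$. Independently, label each $v\in X$ uniformly from $L_v$, or arbitrarily if $L_v$ is empty. If $\#L_v\leq\Gamma/\e^2$, the edge $(v,w)$ is satisfied with probability at least $\e^2\Gamma^{-1}\mu_w(\pi_{vw}(L_v))$. All vertices in $X$ have the same degree, and therefore
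\begin{equation}\label{eq:decode}
\frac1{|E|}\sum_{(v,w)\in E}\mu_w(\pi_{vw}(L_v))\leq\e+\frac{\Gamma\varsigma}{\e^2}=2\e\,.
\end{equation}
If $l\notin\pi_{vw}(L_v)$, then $\pi_{vw}^{-1}(l)$ does not meet $L_v$. Summing the approximate equations over these $l$, we find for every edge that
\[
\sum_{a\notin L_v}|f_{v,a}|\geq\sum_{l\notin\pi_{vw}(L_v)}|\bar f_w(l)|-\e\geq1-\mu_w(\pi_{vw}(L_v))-2\e\,.
\]
Averaging over the edges and using \eqref{eq:decode} gives $\sum_{\vartheta_j\leq\e}|f_j|\geq(1-4\e)k$. For $\vartheta_j\leq\e$ we have $\kappa(\vartheta_j)\leq\vartheta_j/((1-\e)\gamma)$. By the Cauchy-Schwarz inequality,
\[
\Phi(\vartheta)\sum_j\vartheta_j\geq(1-\e)\gamma\Big(\sum_{\vartheta_j\leq\e}|f_j|\Big)^2\geq(1-\e)(1-4\e)^2\gamma k^2\,,
\]
which proves \eqref{eq:no}.

By \eqref{eq:no} and Theorem \ref{thm:univ} (i), in the second case every shape with $|\omega|\leq V$ satisfies $\hat c(\omega)\geq(1-9\e)(1+\e)^{-1}\gamma k$. Moreover, every shape satisfies $\hat c(\omega)+v(\omega)\geq2\sqrt{(1-9\e)\gamma}\,k$. Comparing with \eqref{eq:yes}, the values of $\C(V)$ in the two cases are separated by a factor that tends to $\gamma$ as $\e\to0$. Those of $\L(\lambda)$ are separated by a factor that tends to $\sqrt\gamma$. The claim follows from Theorem \ref{thm:LC}.
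\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonconvex}]
Consider the single equation $2f_1+f_2=1$. Here $\Phi(\vartheta)=(4\kappa(\vartheta_1)+\kappa(\vartheta_2)+\eta)^{-1}$. Since $\kappa$ is convex, the minimum of $(4\kappa(\vartheta_1)+\kappa(\vartheta_2))^{-1}$ under the constraint $\vartheta_1+\vartheta_2=t$ is
\[
J(t)=\frac1{4\kappa(t)}\quad(0\leq t\leq1),\qquad J(t)=\frac1{4+\kappa(t-1)}\quad(1\leq t\leq2)\,.
\]
This function is decreasing. Using $\gamma\geq3/2$, one checks that it is concave on $[1,2]$, and that
\[
J(1)=\frac14,\qquad J(2)=\frac15,\qquad J(3/2)\geq\frac5{22}>\frac9{40}=\frac{J(1)+J(2)}2\,.
\]
The values $J(1)$ and $J(2)$ are realized in Theorem \ref{thm:univ} (ii) by $\vartheta=(1,0)$, $f=(\frac12,0)$ and by $\vartheta=(1,1)$, $f=(\frac25,\frac15)$.

(i) Let $\omega_1,\omega_2$ be the corresponding shapes, and $V=(\frac32+\eta)/n!$. The mean of their volumes is at most $V$, and the mean of $\hat c(\omega_1)$ and $\hat c(\omega_2)$ is at most $\frac9{40}(1+\eta)$. Hence
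\[
\frac q{n!}\big(\L(\lambda)-\lambda V\big)\leq\frac9{40}(1+\eta)\qquad\text{for all }\lambda\geq0\,.
\]
On the other hand, $\frac q{n!}\C(V)\geq(J(\frac32+\eta)^{-1}+\eta)^{-1}$ by Theorem \ref{thm:univ} (i). For small $\eta$ this exceeds $\frac9{40}(1+\eta)$, which proves both claims.

(ii) We take $k$ independent copies of the equation, and $\eta=10^{-5}/k$. We choose $\lambda$ such that $\frac q{n!}(c+\lambda|\cdot|)=\hat c+0.051\,v$. For a density $\theta$ let $t_i=n!\int_{T_{2i-1}\cup T_{2i}}\theta$. These are weak-* continuous functions of $\theta$, so Theorem \ref{thm:univ} (i) implies
\[
\frac q{n!}\mathcal E_\lambda(\theta)\geq\sum_{i=1}^kG(t_i)-k\eta,\qquad\text{where }G(t)=\min\{1,J(t)\}+0.051\,t\,.
\]
The minimum of $G$ on $[0,\frac32]$ is $G(1)=0.301$, its minimum on $[\frac32,2]$ is $G(2)=0.302$, and $G(\frac32)>0.303$.

For $I\subset\{1,\dots,k\}$ let $\Theta_I$ be the set of densities with $t_i\geq\frac32$ for $i\in I$ and $t_i\leq\frac32$ for $i\notin I$. It is weak-* compact, and $\mathcal E_\lambda$ is lower semicontinuous. So $\frac q{n!}\mathcal E_\lambda$ attains its minimum on $\Theta_I$. By Theorem \ref{thm:univ}, this minimum differs from $m_I=0.301\,k+0.001\,\#I$ by less than $10^{-4}$. At points of $\Theta_I$ where some $t_i$ equals $\frac32$, the value is at least $m_I+9\cdot10^{-4}$. Thus all the inequalities are strict at the minimizer, which is therefore a local minimizer of $\mathcal E_\lambda$. These $2^k$ points are distinct, and for $I\neq\emptyset$ they are not global minimizers.
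\end{proof}

\appendix

\section{Comparison with the convex problem}\label{sec:comparison}

Here we prove the inequalities in Theorem \ref{thm:main} (ii). The lower bounds are trivial. For the upper bounds we use periodic arrays of cubic holes, in the manner of classical homogenization \cite{OSY}. For $0<\theta\leq1$ let
\[
a=(1-\theta)^{1/n},\qquad W(\theta)=1+\frac{\gamma a}{n(1-a)}\,.
\]
Then $W(1)=1$, and
\begin{equation}\label{eq:W}
W(\theta)\leq\gamma/\theta\,.
\end{equation}
Indeed, \eqref{eq:W} is equivalent to $1-a^n\leq\frac\gamma n\sum_{k=1}^n(1-a^k)$. This follows from $\gamma/n\geq1/(n-1)$ and, for $n=3$, from $1-a^3\leq(1-a)+(1-a^2)$.

\begin{proposition}\label{prop:holes}
Let $\theta$ be a density with $\inf\theta>0$, and let $\sigma\in L^2(\Omega;\Rsym)$ satisfy $\int\sigma:e(u)=\int g\cdot u$ for all $u\in H^1_S$. Then there are shapes $\omega_l$ with
\[
|\omega_l|\to\int_\Omega\theta\d x,\qquad\limsup_{l\to\infty}c(\omega_l)\leq\int_\Omega W(\theta)\,Q^*(\sigma)\d x\,.
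\]
\end{proposition}

\begin{proof}
We start with a constant $\theta$ and a constant diagonal $\sigma$. Let $\tau^k=(\sigma-\sigma_{kk}e_k\otimes e_k)/(n-1)$. Then $\tau^ke_k=0$, $\sum_k\tau^k=\sigma$, and
\[
\sum_kQ^*(\tau^k)\leq\frac\gamma nQ^*(\sigma)\,.
\]
To verify the inequality, note that both sides are quadratic forms in the diagonal entries that are invariant under permutations. So it suffices to consider $\sigma=\id$, where equality holds, and trace-free $\sigma$, where the left hand side is at most $|\sigma|^2/(n-1)$.

Let $\chi_k$ be the indicator function of $\{\mathrm{dist}(x_k,\Z)<(1-a)/2\}$, and $\tau=(1-a)^{-1}\sum_k\chi_k\tau^k$. This field is periodic and divergence-free. It vanishes on a cubic hole of volume $1-\theta$ in each period cell, and $(\tau-\sigma)\nu$ has mean zero on each face of the cell. Moreover,
\[
\int_{(0,1)^n}Q^*(\tau)\d x=Q^*(\sigma)+\frac a{1-a}\sum_kQ^*(\tau^k)\leq W(\theta)Q^*(\sigma)\,.
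\]

In the general case, consider the cubes of a fine dyadic grid that are contained in $\Omega\setminus F$. Let $\theta',\sigma'$ be the means of $\theta,\sigma$ on each of these cubes, and let $\theta'=1$, $\sigma'=\sigma$ elsewhere. In each cube we use the above pattern with period $\e$, aligned with the eigenvectors of $\sigma'$, in all period cells that are contained in the cube. This defines a shape $\omega_\e$ and a field $\tau_\e$, which we set equal to $\sigma'$ outside these period cells.

Let $u\in H^1_S$. By Korn's inequality on a cubic shell around each hole, we can redefine $u$ in the holes such that the new function $\bar u$ satisfies $\|e(\bar u)\|_{L^2(\Omega)}\leq C\|e(u)\|_{L^2(\omega_\e)}$, with $C$ depending only on $\inf\theta$. Then
\[
\int_\Omega g\cdot u=\int_\Omega\sigma:e(\bar u)=\int_{\omega_\e}\tau_\e:e(u)+\int_\Omega(\sigma-\sigma'):e(\bar u)+\int_\Omega(\sigma'-\tau_\e):e(\bar u)\,.
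\]
After integration by parts, the last term is a sum of integrals over the outermost faces of the period cells in each dyadic cube. On each such face $(\sigma'-\tau_\e)\nu$ is bounded and has mean zero. The adjacent period cells have total volume $O(\e)$. So by the trace and Poincar\'e inequalities this term is $O(\e^{1/2})\|\nabla\bar u\|_{L^2(\Omega)}$. With Korn's inequality on $\Omega$ we obtain
\[
\limsup_{\e\to0}c(\omega_\e)^{1/2}\leq\Big(\int_\Omega W(\theta')Q^*(\sigma')\d x\Big)^{1/2}+C\|\sigma-\sigma'\|_{L^2}\,,
\]
and $|\omega_\e|\to\int\theta'$. As the dyadic grid is refined, $\theta'\to\theta$ almost everywhere and $\sigma'\to\sigma$ in $L^2$. A diagonal sequence has the required properties.
\end{proof}

For any density $\theta$ and $0<\e<1$ we have
\begin{equation}\label{eq:mix}
c\big((1-\e)\theta+\e\chi_F\big)\leq(1-\e)^{-1}c(\theta)\,.
\end{equation}
Taking the maximum of this new density and $\e^2$, we see that in $\C_0(V)$ and $\L_0(\lambda)$ it suffices to consider densities with $\inf\theta>0$, and in the first case with $\int\theta<V$. For such $\theta$ let $\sigma$ be the equilibrium stress, so that $c(\theta)=\int Q^*(\sigma)/\theta$. Proposition \ref{prop:holes} and \eqref{eq:W} give $\C(V)\leq\gamma\,\C_0(V)$. Applying the proposition to the same $\sigma$ and the density $\tilde\theta=\min\{1,\sqrt\gamma\,\theta\}$, for which $W(\tilde\theta)\leq\sqrt\gamma/\theta$, gives $\L(\lambda)\leq\sqrt\gamma\,\L_0(\lambda)$.

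\section{Solving the convex problem in polynomial time}

We complete the proof of Theorem \ref{thm:main} (ii). In this section, $P$ denotes quantities bounded by a fixed polynomial in $s$ and $1/\eta$.

By \eqref{eq:mix}, we have $\C_0(V+\e/s)\geq(1-\e)\C_0(V)$. Also, $\L_0(\lambda)\geq\lambda s^{-n}$. So adding a volume $\e s^{-n}$ causes a relative error of at most $\e$ in both problems. In particular we may require $\theta\geq\theta_0:=\max\{\chi_F,\theta_*\}$, where $\theta_*=1/P$ is such that $\theta_*|\Omega|\leq\eta s^{-n}/100$.

Take a uniform triangulation of $\R^n$ of mesh size $h$. Let $c_h(\theta)\leq c(\theta)$ be defined like $c(\theta)$, but using only continuous piecewise affine $u$ that vanish on all simplices meeting $S$. This is a convex function of the means of $\theta$ over the intersections of the simplices with $\Omega\setminus F$. Its value and gradient are found by solving a rational linear system, and it varies by a factor of at most $1/\theta_*$ for $\theta_0\leq\theta\leq1$. Hence the discrete versions of both problems are solved by the ellipsoid method \cite{GLS}, up to the relative error $\eta/100$, in time polynomial in $P$ and $1/h$. It remains to prove the following lemma, and to use it with $t=1/P$ small enough.

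\begin{lemma}
Let $0<t\leq1/P$, $h=t^4$ and $\theta_0\leq\theta\leq1$. There is a density $\hat\theta$ with $\int\hat\theta\leq\int\theta+Pt$ and $c(\hat\theta)\leq(1+Pt)\,c_h(\theta)$.
\end{lemma}

\begin{proof}
We use two consequences of \eqref{eq:cone}. First, $\Omega$ is covered by $P$ subsets, each star-shaped with respect to a ball of radius $1/P$, such that any two are joined by a chain whose consecutive members share a ball of radius $1/P$. On a star-shaped set, the constants of Korn and Poincar\'e are bounded by a power of the ratio between its diameter and the radius of the ball, see \cite[Chapter I, \S2]{OSY}. Comparing the rigid motions along chains that start in $S$, we obtain
\begin{equation}\label{eq:korn}
\|u\|_{H^1(\Omega)}\leq P\|e(u)\|_{L^2(\Omega)}\qquad\text{for }u\in H^1_S\,.
\end{equation}
Second, we combine the vectors in \eqref{eq:cone} by a partition of unity, and add a field that points towards the center near each support cube. This gives a vector field $\nu$ with $|\nu|\leq1$ and $\|\nu\|_{C^2(\R^n)}\leq P$, and a number $t'=t/P$, such that the ball $B(x+t\nu(x),4t')$ lies in $\Omega$ for $x\in\overline\Omega$, and in $S$ for $x\in S$.

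Let $\rho$ be a mollifier supported in the unit ball. The maps $X_y(x)=x+t\nu(x)+t'y$, $|y|\leq1$, are diffeomorphisms of $\R^n$ with $|\nabla X_y-\id|\leq Pt$. Let $\tilde\theta$ be the average, with weight $\rho(y)$, of the push-forwards of $\theta\,\mathrm dx$ under $X_y$. Then $\int\tilde\theta=\int\theta$ and $\tilde\theta\leq1+Pt$. Outside the $2t$-neighborhood of $\partial\Omega\cup\partial F$, which has volume at most $Pt$, we have $\tilde\theta\geq\theta_0/(1+Pt)$ in $\Omega$. Therefore $\hat\theta=\max\{\tilde\theta/(1+Pt),\theta_0\}$ is a density with $\int\hat\theta\leq\int\theta+Pt$.

Now let $u\in H^1_S$ with $\int\hat\theta\,Q(e(u))\leq1$. By \eqref{eq:korn}, $\|u\|_{H^1}\leq P$. The function
\[
u'(x)=\int u(X_y(x))\rho(y)\d y
\]
is defined in the $t'$-neighborhood of $\Omega$ and vanishes in the $t'$-neighborhood of $S$. It satisfies $|\nabla^2u'|\leq Pt^{-1-n/2}$ and $\|u'-u\|_{L^2(F)}\leq Pt$. Furthermore, $e(u')$ differs from $\int(e(u)\circ X_y)\rho(y)\d y$ by at most $Pt$ in $L^2(\Omega)$. The piecewise affine interpolant $u_h$ of $u'$ is admissible for $c_h$, and $\|u_h-u'\|_{H^1(\Omega)}\leq Pt$. By Jensen's inequality and the definition of $\tilde\theta$,
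\[
\int_\Omega\theta\,Q(e(u_h))\d x\leq1+Pt,\qquad\int_\Omega g\cdot u\d x\leq\int_\Omega g\cdot u_h\d x+Pt\|g\|_{L^2}\,.
\]
Taking the supremum over $u$, we get $c(\hat\theta)^{1/2}\leq(1+Pt)c_h(\theta)^{1/2}+Pt\|g\|_{L^2}$. Testing with a bump function in a loaded cube shows that $\|g\|_{L^2}\leq Pc(\hat\theta)^{1/2}$, so the last term can be absorbed.
\end{proof}

\begin{thebibliography}{ALMSS98}

\bibitem[All02]{Al} G.~Allaire. \emph{Shape optimization by the homogenization method}. Springer, 2002.

\bibitem[AK93]{AK} G.~Allaire and R.~V. Kohn. Optimal design for minimum weight and compliance in plane stress using extremal microstructures. \emph{European J. Mech. A Solids}, 12:839--878, 1993.

\bibitem[AIR26]{AIR} D.~Andreakis, F.~Iurlano, and F.~Rindler. Shape optimization of light structures with general Hooke's laws. arXiv:2609.08732, 2026.

\bibitem[AL97]{AL} S.~Arora and C.~Lund. Hardness of approximations. In \emph{Approximation algorithms for NP-hard problems}. PWS, 1997.

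\bibitem[ALMSS98]{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45:501--555, 1998.

\bibitem[AS98]{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM}, 45:70--122, 1998.

\bibitem[BIR23]{BIR} J.-F. Babadjian, F.~Iurlano, and F.~Rindler. Shape optimization of light structures and the vanishing mass conjecture. \emph{Duke Math. J.}, 172:43--103, 2023.

\bibitem[BS03]{BS} M.~P. Bends{\o}e and O.~Sigmund. \emph{Topology optimization: theory, methods and applications}. Springer, 2003.

\bibitem[Bou03]{Bo} G.~Bouchitt\'e. Optimization of light structures: the vanishing mass conjecture, 2003. arXiv:2001.02022.

\bibitem[CS03]{CS} M.~Camar-Eddine and P.~Seppecher. Determination of the closure of the set of elasticity functionals. \emph{Arch. Ration. Mech. Anal.}, 170:211--245, 2003.

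\bibitem[GLS88]{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric algorithms and combinatorial optimization}. Springer, 1988.

\bibitem[Has62]{Ha} Z.~Hashin. The elastic moduli of heterogeneous materials. \emph{J. Appl. Mech.}, 29:143--150, 1962.

\bibitem[HS63]{HS} Z.~Hashin and S.~Shtrikman. A variational approach to the theory of the elastic behaviour of multiphase materials. \emph{J. Mech. Phys. Solids}, 11:127--140, 1963.

\bibitem[KS86]{KS} R.~V. Kohn and G.~Strang. Optimal design and relaxation of variational problems I--III. \emph{Comm. Pure Appl. Math.}, 39:113--137, 139--182, 353--377, 1986.

\bibitem[Mic04]{Mi} A.~G.~M. Michell. The limits of economy of material in frame-structures. \emph{Phil. Mag.}, 8:589--597, 1904.

\bibitem[MC95]{MC} G.~W. Milton and A.~V. Cherkaev. Which elasticity tensors are realizable? \emph{J. Eng. Mater. Technol.}, 117:483--493, 1995.

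\bibitem[Olb17]{Ol1} H.~Olbermann. Michell trusses in two dimensions as a $\Gamma$-limit of optimal design problems in linear elasticity. \emph{Calc. Var. Partial Differential Equations}, 56:166, 2017.

\bibitem[Olb22]{Ol2} H.~Olbermann. Michell truss type theories as a $\Gamma$-limit of optimal design in linear elasticity. \emph{Adv. Calc. Var.}, 15:305--322, 2022. arXiv:1909.05791.

\bibitem[OSY92]{OSY} O.~A. Oleinik, A.~S. Shamaev, and G.~A. Yosifian. \emph{Mathematical problems in elasticity and homogenization}. North-Holland, 1992.

\bibitem[Raz98]{Ra} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27:763--803, 1998.

\bibitem[RT73]{RT} M.~P. Rossow and J.~E. Taylor. A finite element method for the optimal design of variable thickness sheets. \emph{AIAA J.}, 11:1566--1569, 1973.

\bibitem[TSM26]{TSM} M.~Tyburec, M.~Stingl, and S.~Ma. Towards realizable free material optimization via energy bound hierarchy. arXiv:2602.23180, 2026.

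\bibitem[YTB82]{YTB} D.~F. Yates, A.~B. Templeman, and T.~B. Boffey. The complexity of procedures for determining minimum weight trusses with discrete member sizes. \emph{Internat. J. Solids Structures}, 18:487--495, 1982.

\end{thebibliography}

\end{document}
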